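\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Clop}{Clop}

\begin{document}

\title[Realization by locally constant functions]{Realization of spaces of rings by locally constant functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cossu and Olberding showed that a family of subrings of an indecomposable commutative ring, parametrized continuously by a Stone space, is the family of Pierce stalks of one ring, its patch algebra. We give a short proof of this theorem by viewing the elements of the patch algebra as locally constant functions. The maps onto the stalks are then evaluations and the idempotents are characteristic functions. The proof quotes only Stone's representation theorem, and it needs only the subrings to be indecomposable. We also give short proofs of their two theorems on patch presheaves.
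\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Rings in this article are commutative with $1$, and subrings and homomorphisms respect $1$. Many collections of subrings of a ring $R$, such as the valuation rings of a field, carry a useful topology. In \cite{CO}, Cossu and Olberding use this topology to assemble such a collection $X$ into one ring. They start from a patch bundle, a continuous map $f$ from a Stone space $Y$ onto $X$, and construct from it a ring $A$ called the patch algebra. Their realization theorem \cite[Theorem~6.9]{CO} states that if $R$ is indecomposable, then $Y$ is homeomorphic to the Pierce spectrum of $A$, and the Pierce stalks of $A$ are, up to isomorphism, the members of $X$. Our purpose is to give a simpler proof of this theorem.

The proof in \cite{CO} works with formal linear combinations of idempotents. It identifies $f(y)$ with a stalk of a presheaf and shows that elements of $A$ have orthogonal decompositions with coefficients in prescribed subrings. A map $A\to f(y)$ is then defined by selecting a coefficient. Further computations with decompositions show that this map is well defined, show that it is a homomorphism, find its kernel, and find the idempotents of $A$. We observe instead that $A$ is the ring of locally constant functions $a:Y\to R$ such that $a(y)\in f(y)$ for all $y$. The map $A\to f(y)$ is now $a\mapsto a(y)$, so it needs no construction, and its image, its kernel and the idempotents of $A$ each take a sentence or two to determine.

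The tools for this are not new. Rings of locally constant functions with values restricted to subrings go back to Arens and Kaplansky \cite{AK}. The passage from formal combinations of idempotents to functions is taken from Bezhanishvili, Marra, Morandi and Olberding \cite[Theorem~2.7]{BMMO}, who also find the idempotents when $f$ has the constant value $R$ \cite[Lemma~3.2]{BMMO}. The argument closest to ours is Couchot's \cite[Proposition~5.1]{Cou}, again for the ring of all locally constant functions, and we compute the kernel of evaluation as he does. When $f$ varies, the constant functions no longer suffice to make evaluation surjective, and here we use continuity as in \cite[Lemma~4.2]{CO}. Finally, a footnote in \cite[Section~3.3]{CO} announces, without proof, that $A$ is the ring of global sections of a sheaf, which places the theorem within Pierce's representation theory \cite{Pie}. Our description of $A$ is a concrete form of that remark, but we use neither sheaves nor Pierce's theory in the proof.

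Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:algebras} contains the whole proof of the realization theorem. The other two sections are supplements. In Section~\ref{sec:primes} we recover the rings in $X$ as quotients by minimal primes and as localizations, with no hypothesis on $R$. In Section~\ref{sec:presheaves} we reprove the two theorems of \cite{CO} on patch presheaves.

\section{Notation and preliminaries}\label{sec:prelim}

We fix a nonzero ring $R$ for the rest of the article.

\subsection{Stone spaces and Pierce spectra}
A {\it Stone space} is a compact Hausdorff space $Y$ whose clopen sets form a basis. These sets form a Boolean algebra $\Clop(Y)$. For a Boolean algebra $B$, the set $\Max(B)$ of maximal ideals is a Stone space with basic open sets $\{\m: e\notin\m\}$, $e\in B$. We use the following form of Stone's representation theorem; see \cite[Chapter~II.4]{Joh}.

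\begin{theorem}[Stone]\label{thm:stone}
If $Y$ is a Stone space, then $y\mapsto\{U\in\Clop(Y):y\notin U\}$ is a homeomorphism of $Y$ onto $\Max(\Clop(Y))$.
\end{theorem}

The idempotents of a ring $S$ form a Boolean algebra $\Id(S)$, in which meet is multiplication and the complement of $e$ is $1-e$. The ring $S$ is {\it indecomposable} if it has exactly two idempotents. The {\it Pierce spectrum} of $S$ is $\Max(\Id(S))$, and the {\it Pierce stalk} at a point $\m$ of this space is $S/\m S$.

\subsection{Patch bundles and patch spaces}
Let $\Sigma(R)$ be the set of subrings of $R$. The sets $\{S\in\Sigma(R):t\in S\}$, for $t\in R$, generate the {\it Zariski topology}. Together with their complements they generate the {\it patch topology}, in which $\Sigma(R)$ is a closed subspace of $\{0,1\}^R$ and hence a Stone space.

\begin{definition}
A {\it patch bundle} over $R$ is a Zariski continuous map $f$ from a Stone space $Y$ to $\Sigma(R)$. In other words, for each $t\in R$ the set
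\[
O_t=\{y\in Y:t\in f(y)\}
\]
is required to be open. We write $f:Y\to X$ to indicate that $X=f(Y)$.
\end{definition}

For $U\in\Clop(Y)$, put $R_U=\bigcap_{y\in U}f(y)$, with $R_\emptyset=R$. By definition,
\begin{equation}\label{eq:basic}
t\in R_U\iff U\subseteq O_t.
\end{equation}

A {\it patch space} is a closed subspace $X$ of $\Sigma(R)$ in the patch topology. Its inclusion into $\Sigma(R)$ is a patch bundle, the {\it identity bundle} of $X$.

\section{Patch algebras as rings of functions}\label{sec:algebras}

In this section $f:Y\to X$ is a patch bundle over $R$ and $B=\Clop(Y)$. The {\it Specker algebra} $R[B]$ of \cite[Definition~2.4]{BMMO} is the commutative $R$-algebra with generators $e_U$, $U\in B$, and relations
\[
e_{U\cap V}=e_Ue_V,\quad e_{U\cup V}=e_U+e_V-e_Ue_V,\quad e_{Y\setminus U}=1-e_U,\quad e_\emptyset=0.
\]

\begin{definition}[{\cite[Definitions~6.1 and~6.7]{CO}}]
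The {\it patch algebra} of $f$ is the set $A\subseteq R[B]$ of finite sums $\sum_i t_ie_{U_i}$ with $U_i\in B$ and $t_i\in R_{U_i}$.
\end{definition}

Write $\chi_U:Y\to R$ for the characteristic function of $U$. The next lemma turns elements of $A$ into functions, and shows in passing that $A$ is a ring.

\begin{lemma}\label{lem:functions}
The assignment $e_U\mapsto\chi_U$ defines an injective $R$-algebra homomorphism $\theta:R[B]\to R^Y$ that carries $A$ onto the ring
\[
\Gamma=\{a:Y\to R \mid a\text{ is locally constant and }a(y)\in f(y)\text{ for all }y\in Y\}.
\]
\end{lemma}

\begin{proof}
The $\chi_U$ satisfy the relations above, so $\theta$ exists. An element of $R[B]$ involves finitely many clopen sets. These cut $Y$ into disjoint nonempty clopen sets $V_1,\dots,V_n$, and the relations allow us to write the element as $\sum_j s_je_{V_j}$ with $s_j\in R$. Its image has the value $s_j$ on $V_j$, so $\theta$ is injective.

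If $t\in R_U$, then $t\chi_U\in\Gamma$, so $\theta(A)\subseteq\Gamma$. Conversely, a function $a\in\Gamma$ has finitely many values $t$ by compactness, and each of them lies in $R_{a^{-1}(t)}$. Hence $a=\sum_t t\chi_{a^{-1}(t)}\in\theta(A)$.
\end{proof}

From now on we identify $A$ with $\Gamma$, and for $y\in Y$ we set
\[
\m_y=\{\chi_U: U\in\Clop(Y),\ y\notin U\}\subseteq A.
\]
Statement (2) below is the realization theorem.

\begin{theorem}\label{thm:main}
Let $A$ be the patch algebra of a patch bundle $f:Y\to X$ over $R$.
\begin{enumerate}
\item For each $y\in Y$, evaluation at $y$ induces an isomorphism $A/\m_yA\cong f(y)$.
\item Suppose that $R$ is indecomposable, or just that every ring in $X$ is. Then $y\mapsto\m_y$ is a homeomorphism of $Y$ onto the Pierce spectrum of $A$, and the Pierce stalk at $\m_y$ is isomorphic to $f(y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Evaluation at $y$ is a ring homomorphism $A\to f(y)$. Given $t\in f(y)$, choose a clopen set $U$ with $y\in U\subseteq O_t$. Then $t\chi_U$ lies in $A$ and has the value $t$ at $y$, so evaluation is onto. Its kernel contains $\m_y$. Conversely, if $a(y)=0$, then $V=\{z\in Y:a(z)\neq0\}$ is a clopen set that misses $y$, and $a=\chi_Va\in\m_yA$.

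(2) An idempotent of $A$ takes an idempotent value in each $f(y)$, so its values are $0$ and $1$. Thus the idempotents of $A$ are exactly the $\chi_U$, and $U\mapsto\chi_U$ is a Boolean isomorphism $\Clop(Y)\to\Id(A)$. Theorem~\ref{thm:stone} gives the homeomorphism, and (1) gives the stalks.
\end{proof}

In particular, we recover \cite[Corollary~6.10]{CO}.

\begin{corollary}
Let $X$ be a patch space of indecomposable subrings of $R$, and let $A$ be the patch algebra of its identity bundle. Then $S\mapsto\m_S$ is a homeomorphism of $X$ onto the Pierce spectrum of $A$, and $A/\m_SA\cong S$ for each $S\in X$.
\end{corollary}

\begin{proof}
Take $Y=X$ and $f(S)=S$ in Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Pierce stalks are always indecomposable \cite[Chapter~V.2]{Joh}, so the hypothesis on $X$ in Theorem~\ref{thm:main}(2) is also necessary. It is strictly weaker than the hypothesis on $R$. For instance, the subrings $\{(r,s):r\equiv s \bmod n\}$ of $\mathbb Z\times\mathbb Z$, for $n=2,3$, are indecomposable, but any subring containing both contains the idempotent $(3,0)-(2,0)$.
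\end{remark}

\section{Prime ideals of patch algebras}\label{sec:primes}

The same description locates the prime ideals of $A$. Statement (1) below is a version of a standard fact about Pierce stalks; see \cite[Lemma~1.8]{BR}. Statements (2) and (3) extend results of \cite[Section~7]{CO}, where $R$ is assumed to be a domain or indecomposable. For constant $f$, compare \cite[Section~5]{Cou}.

\begin{proposition}\label{prop:primes}
Let $A$ be the patch algebra of a patch bundle $f:Y\to X$ over $R$.
\begin{enumerate}
\item Each prime ideal $Q$ of $A$ contains $\m_y$ for exactly one $y\in Y$, and $A_Q$ is isomorphic to the localization of $f(y)$ at the image of $Q$.
\item If the rings in $X$ are domains, then $y\mapsto\m_yA$ is a homeomorphism of $Y$ onto the minimal spectrum of $A$.
\item If the rings in $X$ are local, then
\[
y\mapsto M_y=\{a\in A:a(y)\text{ is not a unit of }f(y)\}
\]
is a homeomorphism of $Y$ onto the maximal spectrum of $A$, and $A_{M_y}\cong f(y)$.
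\end{enumerate}
\end{proposition}

\begin{proof}
(1) For each clopen $U$, exactly one of $\chi_U$ and $1-\chi_U$ lies in $Q$. Hence $\{U:\chi_U\in Q\}$ is a maximal ideal of $\Clop(Y)$, and Theorem~\ref{thm:stone} gives the unique $y$. Each $\chi_U\in\m_y$ is annihilated by $1-\chi_U\notin Q$, so $A_Q\cong(A/\m_yA)_Q$. Now apply Theorem~\ref{thm:main}(1).

(2) The ideals $\m_yA$ are prime by Theorem~\ref{thm:main}(1). By (1), they are distinct and are precisely the minimal primes. The basic open set defined by $a\in A$ corresponds to $\{y:a(y)\ne0\}$, and the sets of this form are exactly the clopen subsets of $Y$.

(3) By (1) and Theorem~\ref{thm:main}(1), the $M_y$ are distinct, they are precisely the maximal ideals, and $A_{M_y}\cong f(y)$. The basic open set defined by $a\in A$ corresponds to $W_a=\{y:a(y)\text{ is a unit of }f(y)\}$. If $y\in W_a$ and $t=a(y)$, then $y\in a^{-1}(t)\cap O_{1/t}\subseteq W_a$, so $W_a$ is open. Since $W_{\chi_U}=U$, the sets $W_a$ form a basis of $Y$.
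\end{proof}

\begin{example}
Let $D$ be a subring of a field $F$, and let $X$ be the set of valuation rings of $F$ containing $D$. It is a patch space, since it is defined in $\Sigma(F)$ by the clopen conditions ``$d\in V$'' for $d\in D$ and ``$t\in V$ or $1/t\in V$'' for $0\ne t\in F$. Its patch algebra, considered in \cite[Example~7.7]{CO}, consists of the functions $a:X\to F$ that are locally constant in the patch topology and satisfy $a(V)\in V$ for all $V$. The Pierce, minimal and maximal spectra of this ring are homeomorphic to $X$ with the patch topology. At the point $V$, the Pierce stalk, the quotient by the minimal prime and the localization at the maximal ideal are all isomorphic to $V$.
\end{example}

\section{Patch presheaves}\label{sec:presheaves}

Presheaves played no part above. We show in this section that the two theorems about them in \cite{CO} come down to \eqref{eq:basic}. We need two more standard parts of Stone duality \cite[Chapter~II.4]{Joh}. First, $e\mapsto\{\m:e\notin\m\}$ is an isomorphism $B\to\Clop(\Max(B))$ for every Boolean algebra $B$. Second, for Stone spaces $Y$ and $Y'$, each Boolean homomorphism $\Clop(Y')\to\Clop(Y)$ has the form $g^*:V\mapsto g^{-1}(V)$ for a unique continuous map $g:Y\to Y'$.

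\begin{definition}
A {\it patch presheaf} for $R$ is a family $(S_e)_{e\in B}$ of subrings of $R$, where $B$ is a Boolean algebra, such that $S_0=R$ and $S_{d\vee e}=S_d\cap S_e$ for all $d,e\in B$. Its {\it stalk} at $\m\in\Max(B)$ is $\bigcup_{e\notin\m}S_e$. A {\it morphism} from $(S_e)_{e\in B}$ to $(S'_e)_{e\in B'}$ is a Boolean homomorphism $h:B'\to B$ with $S'_e\subseteq S_{h(e)}$ for all $e\in B'$. A {\it morphism} from a patch bundle $f$ on $Y$ to a patch bundle $f'$ on $Y'$ is a continuous map $g:Y\to Y'$ with $f'(g(y))\subseteq f(y)$ for all $y\in Y$.
\end{definition}

Each patch bundle $f$ on $Y$ gives a patch presheaf $\mathbf R(f)=(R_U)_{U\in\Clop(Y)}$.

\begin{lemma}\label{lem:presheaf}
Let $Y$ be a Stone space. Each patch presheaf $(S_U)_{U\in\Clop(Y)}$ equals $\mathbf R(f)$ for exactly one patch bundle $f$ on $Y$, namely the stalk map $f(y)=\bigcup_{U\ni y}S_U$.
\end{lemma}

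\begin{proof}
The union is directed, so $f(y)$ is a subring. For $t\in R$, the sets $U$ with $t\in S_U$ form an ideal of $\Clop(Y)$ whose union is $O_t$. Thus $O_t$ is open, and by compactness a clopen set lies in $O_t$ if and only if it belongs to this ideal. By \eqref{eq:basic}, $R_U=S_U$ for all $U$. For uniqueness, \eqref{eq:basic} shows that $\mathbf R(f)$ determines the clopen subsets of each $O_t$, hence the open sets $O_t$, hence $f$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.5]{CO}}]
The assignments $f\mapsto\mathbf R(f)$ and $g\mapsto g^*$ define an equivalence from the category of patch bundles over $R$ to that of patch presheaves for $R$. A quasi-inverse sends a presheaf to its stalk map and a morphism to its Stone dual.
\end{theorem}

\begin{proof}
Let $f$ and $f'$ be patch bundles on $Y$ and $Y'$, with open sets $O_t$ and $O'_t$. A continuous map $g:Y\to Y'$ is a morphism if and only if $g^{-1}(O'_t)\subseteq O_t$ for all $t$. By \eqref{eq:basic}, $g^*$ is a morphism if and only if $g^{-1}(V)\subseteq O_t$ for all $t$ and all clopen $V\subseteq O'_t$. These conditions agree, since $O'_t$ is a union of clopen sets. So $\mathbf R$ is a functor, and it is fully faithful by Stone duality. By Lemma~\ref{lem:presheaf}, the isomorphism $B\cong\Clop(\Max(B))$ identifies any patch presheaf indexed by $B$ with the image under $\mathbf R$ of its stalk map. This gives the equivalence and the stated quasi-inverse.
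\end{proof}

A patch presheaf $(S_e)_{e\in B}$ is {\it distinguished} if (a) for each $t\in R$ there is a largest $e_t\in B$ with $t\in S_{e_t}$, and (b) for any two distinct maximal ideals of $B$, some $e_t$ belongs to exactly one of them. Isomorphic presheaves differ only by a relabeling of $B$, and we identify them in the next theorem.

\begin{theorem}[{\cite[Theorem~5.4]{CO}}]
Sending a patch space to the presheaf of its identity bundle is a bijection from the patch spaces for $R$ to the distinguished patch presheaves for $R$. The inverse sends a presheaf to its set of stalks.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:presheaf}, every patch presheaf has the form $\mathbf R(f)$, and its set of stalks is $f(Y)$. By \eqref{eq:basic}, condition (a) says that each open set $O_t$ has a largest clopen subset, and so is itself clopen. Equivalently, $f$ is continuous for the patch topology. In this case $e_t=O_t$, and (b) says that $f$ is injective. Since $Y$ is compact and the patch topology is Hausdorff, $\mathbf R(f)$ is distinguished if and only if $f$ is a homeomorphism onto a patch space. Such an $f$ is isomorphic to the identity bundle of $f(Y)$, so the two assignments are mutually inverse.
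\end{proof}

\end{document}
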